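# Random mass splitting: a sharp quenched local limit theorem in every dimension, and the KPZ crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson system of independent random walks carries a unit of mass, which particles share equally whenever they meet. Banerjee and Hoffman proved a quenched invariance principle for this model in dimension one. We determine the mass of every individual particle, in every dimension and at every density. Up to logarithmic factors, our local limit theorem has the optimal error in the diffusive window and holds on the optimal range: $|x|\ll n^{3/4}$ for $d=1$ and $|x|\ll n$ for $d\ge2$. It implies the quenched invariance principle in all dimensions. For $d=1$ and $|x|\asymp n^{3/4}$, the normalized mass at a single site converges to a limit given by the multiplicative stochastic heat equation.

## 1. Introduction

### 1.1 The model

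Fix $d\ge1$ and $\rho>0$. Place independent Poisson$(\rho)$ numbers of particles on the sites of $\mathbb Z^d$ at time $0$, and let them perform independent two-sided simple random walks. At time $0$ the particles at the origin share a unit mass. Whenever particles occupy the same site, they share their total mass equally.

Only particles on
$$\mathbb L=\{(t,x)\in\mathbb Z^{1+d}:t+x_1+\dots+x_d\text{ is even}\}$$
can receive mass, so we delete the others. Write $\mathbb L_t$ for the slice at time $t$, and $o=(0,0)$. Let $v(t,x)=v_t(x)$ count the particles at $(t,x)$, and let $J_t(x,e)$ count those whose next step is the unit vector $e$. A point is *occupied* if $v>0$, and an edge is *open* if $J>0$.

The law of this environment $\omega$ is $\mathbb P$. As in [BH], put $\tilde{\mathbb P}=\rho^{-1}v(o)\,\mathbb P$. This amounts to adding a particle at $o$.

For an occupied point $a$, let $P_a^\omega$ be the law of the walk $X$ started at $a$ which, from $(t,y)$, takes step $e$ with probability $J_t(y,e)/v_t(y)$. Set $p(a,(t,y))=P_a^\omega(X_t=y)$, with $p(a,\cdot)=0$ if $a$ is vacant. Then $p_n(x)=p(o,(n,x))$ is the mass at $(n,x)$, since the two obey the same recursion. The simple random walk kernel is $q(t,x)=q_t(x)$.

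### 1.2 Previous results

For $d=1$ and $\rho=1$, Banerjee and Hoffman [BH] proved that $X$ satisfies an invariance principle under $P_o^\omega$, for $\tilde{\mathbb P}$-almost every $\omega$. Their key estimate was $\tilde{\mathbb E}|E_o^\omega X_n|^2=O(\sqrt n\log^3n)$. They left higher dimensions for future work. To my knowledge, theirs is still the best result for this model.

Quenched local limit theorems are known for other dynamic environments: uniformly elliptic balanced ones [DG], symmetric conductances under moment conditions [ACS], and the backbone of oriented percolation [BBDS].

More is known for environments that are independent in time. The results include the invariance principle [RS], the $n^{1/4}$ fluctuations of the quenched mean [BRS], and Gaussian fluctuations of the spatially averaged density up to a critical distance [DP]. In $d=1$, a KPZ crossover at distance $n^{3/4}$ was predicted in [LT, BL] and proved in [DDP, Pa].

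These results do not cover the present environment. It is not elliptic, balanced or reversible, and its time correlations decay only polynomially.

### 1.3 New results

Events hold *with overwhelming probability* (w.o.p.) if they fail with probability $O(n^{-k})$ for every $k$. By Cauchy–Schwarz, this property passes from $\mathbb P$ to $\tilde{\mathbb P}$. Put
$$\kappa=\begin{cases}3/4,&d=1,\\ 1,&d\ge2,\end{cases}\qquad D_n=\{(t,x)\in\mathbb L:|t|+|x|_1\le2n\}.$$

**Theorem 1 (local limit theorem).** There is $A=A(d,\rho)$ such that the following holds w.o.p., and hence almost surely for all large $n$. For all occupied $a=(s,x)$ and $b=(s+T,y)$ in $D_n$ with $T\ge1$ and $\sqrt T+|y-x|\le T^\kappa(\log n)^{-A}$,
$$\left|\frac{\rho\,p(a,b)}{v(b)\,q_T(y-x)}-1\right|\le(\log n)^A\,\frac{\sqrt T+|y-x|}{T^\kappa}.$$

In particular, almost surely, every particle at a position $|x|\le n^\kappa(\log n)^{-A-1}$ at time $n$ has mass $(1+o(1))\,q_n(x)/\rho$, uniformly in $x$.

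**Corollary 2.** Let $\bar X_n=E_o^\omega X_n$.

(a) For all $d,\rho$ and $\tilde{\mathbb P}$-almost every $\omega$, the process $X_{\lfloor nt\rfloor}/\sqrt n$ converges under $P_o^\omega$, in the Skorokhod topology, to Brownian motion with covariance $I/d$.

(b) If $d=1$, then almost surely, for all large $n$,
$$\sup_y|P_o^\omega(X_n\le y\sqrt n)-\Phi(y)|\le n^{-1/4}(\log n)^{C},$$
where $\Phi$ is the standard normal distribution function and $C=C(\rho)$.

(c) Under $\tilde{\mathbb P}$, if $d=1$ then $n^{-1/4}\bar X_n\Rightarrow N\big(0,\frac{2}{\rho\sqrt\pi}\big)$. If $d=2$ then $(\log n)^{-1/2}\bar X_n\Rightarrow N\big(0,\frac{I}{2\pi\rho}\big)$. In both cases second moments converge. If $d\ge3$, then $\bar X_n$ converges almost surely and in $L^2$.

The main theorem of [BH] is the case $d=\rho=1$ of (a). The next two theorems show that the exponents in Theorem 1 cannot be improved. We do not determine the best powers of $\log n$.

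**Theorem 3 (optimal rate).** For every sequence $\epsilon_n\to0$, with $\tilde{\mathbb P}$-probability tending to one,
$$\max_{|x|\le\sqrt n\log n,\ v_n(x)>0}\left|\frac{\rho\,p_n(x)}{v_n(x)q_n(x)}-1\right|\ge\epsilon_n\,n^{1/2-\kappa}.$$

For $d\ge2$, the range in Theorem 1 is optimal up to logarithms because $|X_n|\le n$. To treat $d=1$, let $g_t$ be the standard Gaussian heat kernel and $\mathcal W$ a space-time white noise. With $(t_0,y_0)=(0,0)$ and $(t_{k+1},y_{k+1})=(1,0)$, define
$$\mathcal Z_\sigma=1+\sum_{k\ge1}\sigma^k\int_{0<t_1<\dots<t_k<1}\int_{\mathbb R^k}\frac{\prod_{i=0}^kg_{t_{i+1}-t_i}(y_{i+1}-y_i)}{g_1(0)}\prod_{i=1}^k\mathcal W(dt_i\,dy_i).\tag{1.1}$$
Thus $\mathcal Z_\sigma=Z(1,0)/g_1(0)$, where $\partial_tZ=\frac12\partial_y^2Z+\sigma Z\dot{\mathcal W}$ and $Z(0,\cdot)=\delta_0$. The function $\log Z$ is the narrow-wedge solution of the KPZ equation. We have $\mathcal Z_0=1$, while $\mathcal Z_\sigma$ is nonconstant for $\sigma>0$.

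**Theorem 4 (KPZ crossover).** Let $d=1$, $x_n\in\mathbb L_n$ and $|x_n|/n^{3/4}\to\beta\in[0,\infty)$. Under $\tilde{\mathbb P}$,
$$\Big(v_n(x_n),\ \frac{p_n(x_n)}{q_n(x_n)}\Big)\Rightarrow\Big(\Pi,\ \frac\Pi\rho\,\mathcal Z_\sigma\Big),\qquad\sigma=\beta\sqrt{2/\rho},$$
where $\Pi$ is Poisson$(\rho)$ and independent of $\mathcal Z_\sigma$.

**Method.** The mass per particle is symmetric under time reversal, and averaging it over either endpoint produces a martingale. The Chapman–Kolmogorov equation then bounds the error at time $T$ by the *square* of the error at time $T/2$, plus martingale terms. Any polynomial rate therefore improves itself to the optimal one.

We obtain the initial rate by Nash's method [Na], measuring dissipation over a time window as in Mourrat–Otto [MO]. The steering argument in Lemma 6 follows an idea of Kesten–Sidoravicius [KS]. Exponential tilting and the martingale equation for the density are used in the spirit of [DDP]. Section 6 adapts the chaos expansion method of [AKQ].

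## 2. Preliminaries

Throughout, $n$ is large and $\ell=\lceil\log n\rceil$. The letter $C$ denotes constants depending only on $d,\rho$, and $\Lambda$ denotes a factor $\ell^C$. Both may change from line to line.

All w.o.p. estimates are uniform in their deterministic parameters. We may therefore use polynomially many at once, and we do so without comment. For example, Poisson tails show that w.o.p., for all $(t,x)\in\mathbb Z^{1+d}$ within distance $n^2$ of $o$,
$$v_t(x)\le\ell,\qquad v_t(y)>0\ \text{ for some $y$ with }|y-x|\le\ell^2.\tag{2.1}$$
For a deterministic, finitely supported real function $f$ on $\mathbb L_t$, w.o.p.
$$\Big|\sum_zf(z)(v_t(z)-\rho)\Big|\le\ell^2\|f\|_2.\tag{2.2}$$
Indeed, if $\|f\|_2=1$, then $\mathbb E\exp(\pm\sum f(v_t-\rho))\le \exp(\rho)$.

The trajectories form a Poisson process. Its law is invariant under translations of $\mathbb L$ and under the *reflection* $a\mapsto-a$. Let $\mathcal F_t$ be generated by the trajectories up to time $t$. Given $\mathcal F_t$, the particles continue as independent simple random walks.

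### 2.1 The symmetric kernel

Let $H(a,b)=p(a,b)/v(b)$ if $b$ is occupied, and $H(a,b)=0$ otherwise. For occupied $a,b$,
$$H(a,b)=\sum_{\text{open directed paths }\gamma:a\to b}\ \frac{\prod_{\text{edges of }\gamma}J}{\prod_{\text{vertices of }\gamma}v},$$
where both endpoints count as vertices. Reflection therefore exchanges the roles of the two endpoints.

For occupied $a=(s,x)$, $b=(t,y)$ and $s\le r\le t$, summing over the points $c$ at time $r$ gives
$$\sum_cH(a,c)v(c)=\sum_cv(c)H(c,b)=1,\qquad H(a,b)=\sum_cH(a,c)v(c)H(c,b).\tag{2.3}$$
If $a,b\in D_n$, every directed lattice path from $a$ to $b$ stays in $D_n$.

### 2.2 Tilting

For $\lambda\in\mathbb R^d$ with $|\lambda|\le1$, set
$$\phi=\frac1d\sum_i\cosh\lambda_i\ge1,\qquad w(e)=\exp(\lambda\cdot e)/\phi,\qquad\mu=\nabla\log\phi.$$
Define $p^\lambda(a,b)$, $H^\lambda(a,b)$ and $q^\lambda(b-a)$ by multiplying the untilted kernels by $\exp(\lambda\cdot(y-x))\phi^{-(t-s)}$. The last identity in (2.3) also holds for $H^\lambda$.

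The kernel $q^\lambda$ belongs to the walk with step probabilities $w(e)/2d$ and drift $\mu$. Uniformly in $\lambda$, and for all unit vectors $e,e'$,
$$\begin{gathered}q_j^\lambda(u)\le C(1+j)^{-d/2},\qquad|q_j^\lambda(u-e)-q_j^\lambda(u-e')|\le C(1+j)^{-(d+1)/2},\\ \sum_u|q_j^\lambda(u-e)-q_j^\lambda(u-e')|^2\le C(1+j)^{-d/2-1},\end{gathered}\tag{2.4}$$
$$q_j^\lambda(j\mu)\ge j^{-d/2}/C\qquad\text{if }j\ge C\text{ and }j\mu\in\mathbb L_j.\tag{2.5}$$
These are the classical local limit estimates [LL, Ch. 2]. They follow from Fourier inversion and Plancherel's identity. They are uniform because the step characteristic function has modulus at most $\exp(-\operatorname{dist}(\theta,\{0,(\pi,\dots,\pi)\})^2/C)$ on the torus.

Put
$$k_j(u,e)=w(e)q_{j-1}^\lambda(u-e)-q_j^\lambda(u),\qquad\bar k_j(u)=\max_e|k_j(u,e)|.$$
Then $\sum_ek_j(u,e)=0$. Since $|w(e)-1|\le C|\lambda|$, (2.4) gives
$$\bar k_j(u)\le Cj^{-d/2}(|\lambda|+j^{-1/2}),\qquad\text{and}\qquad\|\bar k_j\|_2^2\le Cj^{-d/2-1}\ \text{ if }\lambda=0.\tag{2.6}$$

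### 2.3 The martingale

For $a=(s,x)$, $b=(t,y)$ and $s\le r\le t$, define
$$M_r(a,b)=\sum_zp^\lambda(a,(r,z))\,q^\lambda_{t-r}(y-z),$$
$$V_r(a,b)=\sum_{i=s}^{r-1}\sum_zv_i(z)\,H^\lambda(a,(i,z))^2\,\bar k_{t-i}(y-z)^2.$$
The recursion for $p$ gives
$$M_{r+1}-M_r=\sum_{z,e}H^\lambda(a,(r,z))\,J_r(z,e)\,k_{t-r}(y-z,e).\tag{2.7}$$
Given $\mathcal F_r$, this is a sum of independent centered terms, one for each particle. Hence $M$ is a martingale. Comparing $M_s$ and $M_t$ gives
$$\mathbb E[p^\lambda(a,b)\mid\mathcal F_s]=q^\lambda(b-a)\mathbf 1_{\{v(a)>0\}}.\tag{2.8}$$
By Hoeffding's and Markov's inequalities, it follows that w.o.p.
$$\sum_{z:\,|z-x-j\mu|>\ell\sqrt j}\big[p^\lambda(a,(s+j,z))+q_j^\lambda(z-x)\big]\le n^{-d-1}.\tag{2.9}$$

**Lemma 5.** W.o.p., if $a$ is occupied and $V_r\le n$, then
$$|M_r-q^\lambda(b-a)|\le2\ell\big(\sqrt{V_r}+n^{-d-1}\big).$$

*Proof.* By (2.7) and Hoeffding's lemma, $\exp(\theta(M_r-M_s)-\theta^2V_r/2)$ is a supermartingale for every real $\theta$. Thus
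$$\mathbb P(|M_r-M_s|>\ell\sqrt u,\ V_r\le u)\le2\exp(-\ell^2/2).$$
Take a union bound over $u=2^in^{-2d-2}\le2n$ with $i\ge0$. ∎

## 3. Connectivity and an upper bound

Put $Q=\ell^5$ and $L=Q^{d+6}$.

**Lemma 6.** Let $x,y\in\mathbb L_t$ with $|x-y|\le3\ell^2$. W.o.p., if $(t,x)$ and $(t,y)$ are occupied, there are open directed paths from them that meet by time $t+L$.

*Proof.* We first show that open paths often pass through multiply occupied points. Let $K=\ell^4$. The number of particles meeting a fixed directed path with $K$ vertices is Poisson, with some mean $\nu$. The expected total number of visits to the path is $\rho K$. Decomposing at each particle's first visit gives
$$\rho K\le\nu\sum_{j<K}\max q_j\le C\nu\sqrt K,$$
so $\nu\ge\ell^2/C$.

An open path on which $v=1$ is the trajectory of a particle that meets no other. By the Mecke formula, such a path with $K$ vertices starts at a given point with probability at most $\rho\exp(-\ell^2/C)$. So w.o.p.:

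$(*)$ Every open path with $K$ vertices within distance $n$ of $(t,x)$ contains a point with $v\ge2$.

We now build adapted open paths $Y,Y'$ from the two points, stopping when they meet. Order the particles at each site by their pasts, and put $\Delta=Y-Y'$. Each round has two phases and begins with $|\Delta|\le Q^3$.

*Steering phase.* This lasts until $|\Delta|\le Q$. At each step, $Y'$ follows the first particle at its site. Of the first two particles at its site, $Y$ follows one whose step $e$ minimizes $e\cdot\Delta$. If there is only one particle, $Y$ follows it.

For $|u|\le2$ we have $|\Delta+u|\le|\Delta|+u\cdot\Delta/|\Delta|+2/|\Delta|$. For independent uniform steps $e,e'$, the mean of $\min(e\cdot\Delta,e'\cdot\Delta)$ is at most $-|\Delta|/2d$. Hence, during this phase,
$$\mathbb E\big[|\Delta_{r+1}|-|\Delta_r|\,\big|\,\mathcal F_r\big]\le\frac2Q-\frac1{2d}\mathbf 1_{\{v_r(Y_r)\ge2\}}.$$
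Abort the construction if the phase has not ended after $Q^4$ steps. On $(*)$, this would require
$$0\le Q^3+2Q^3-\ell Q^3/2d+\mathcal M,$$
where $\mathcal M$ is a sum of $Q^4$ martingale differences bounded by $4$. This forces $\mathcal M\ge Q^3$, which has probability at most $\exp(-Q^2/32)$ by Azuma's inequality.

*Free phase.* Each path follows one fixed particle for $Q^2$ steps. Given the past, the paths meet with probability at least $q_{2Q^2}(\Delta)\ge Q^{-d}/C$. Otherwise the round ends with $|\Delta|\le Q+2Q^2\le Q^3$.

Run $Q^{d+1}$ rounds, which take at most $L$ steps. The probability that $(*)$ holds and the paths do not meet is at most $Q^{d+1}\exp(-Q^2/32)+\exp(-Q/C)$. ∎

Fix an occupied $a=(s,x)$ and write
$$h_j(z)=H(a,(s+j,z)),\qquad\mathcal E_j=\sum_zv_{s+j}(z)h_j(z)^2.$$
For $z\in\mathbb Z^d$, let $\tilde h_j(z)$ be the value of $h_j$ at a nearest occupied site to $z$ at time $s+j$. Set $\tilde h_j(z)=0$ if there is none within distance $\ell^2$. Write $\|\nabla f\|_2^2$ for the sum of $(f(z)-f(z'))^2$ over the edges of $\mathbb Z^d$.

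**Lemma 7.** W.o.p., if $a$ is occupied, then for $0\le j\le4n$,
$$\|\nabla\tilde h_j\|_2^2\le\Lambda(\mathcal E_j-\mathcal E_{j+L}),\tag{3.1}$$
$$\mathcal E_j\le\Lambda(1+j)^{-d/2},\qquad\max_zh_j(z)\le\Lambda(1+j)^{-d/2}.\tag{3.2}$$

*Proof.* By translation invariance, take $a=o$. At an occupied site, $h_{j+1}$ is the average of the masses of the incoming particles. Therefore
$$\mathcal E_j-\mathcal E_{j+1}=\sum_{z,e}J_j(z,e)\,(h_{j+1}(z+e)-h_j(z))^2.\tag{3.3}$$
In particular, $0<\mathcal E_j\le\mathcal E_0\le1$.

Let $z,z'$ be neighbours, at least one of them in the support of $\tilde h_j$. By (2.1) and Lemma 6, $\tilde h_j(z)-\tilde h_j(z')$ is a signed sum of at most $2L$ increments of $h$ along open edges. These edges lie in the time interval $[j,j+L]$, within distance $2L$ of $z$. Each edge is thus used by at most $CL^d$ pairs. Cauchy–Schwarz and (3.3) give (3.1).

Nash's inequality on $\mathbb Z^d$ states that $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$. We have $\|\tilde h_j\|_1\le C\ell^{2d}$ and $\mathcal E_j\le\ell\|\tilde h_j\|_2^2$. Hence $\mathcal E_j^{1+2/d}\le\Lambda(\mathcal E_j-\mathcal E_{j+L})$. By convexity,
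$$\mathcal E_{j+L}^{-2/d}-\mathcal E_j^{-2/d}\ge1/\Lambda.$$
Iterating proves the first bound in (3.2).

For the second, apply Cauchy–Schwarz to the last identity in (2.3) at the middle time. Then use the first bound and its reflected version. ∎

## 4. Proof of Theorem 1

Fix $\lambda$. For $1\le T\le4n$, define
$$\psi(T)=(|\lambda|+T^{-1/2})\,T^{1-\kappa},\qquad W(a,b)=\rho H^\lambda(a,b)-q^\lambda(b-a),$$
$$\varepsilon(T)=T^{d/2}\max|W(a,b)|.$$
The maximum is over occupied $a,b\in D_n$ with time difference $T$, and is $0$ if there are none.

Let $A_0\ge1$ exceed the exponent of $\ell$ in (3.2) by one. Consider the property

$(\mathrm U_T)$: $\ H^\lambda(a,b)\le\ell^{A_0}(1+j)^{-d/2}$ for all $a,b\in D_n$ with time difference $j\in[0,T)$.

In the next three lemmas, $a=(s,x)$ and $b=(s+T,y)$ are occupied points of $D_n$. The reflected counterpart of $M_r$ is
$$\hat M_r(a,b)=\sum_zq^\lambda_{r-s}(z-x)\,v_r(z)\,H^\lambda((r,z),b).$$

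**Lemma 8 (one endpoint averaged).** W.o.p., if $(\mathrm U_T)$ holds and $T/3\le r-s\le2T/3$, then
$$|M_r-q^\lambda(b-a)|+|\hat M_r-q^\lambda(b-a)|\le\Lambda T^{-d/2}\psi(T).$$

*Proof.* At most $\Lambda(1+j)^{d/2}$ sites satisfy $|z-x-j\mu|\le\ell\sqrt j$. Using $(\mathrm U_T)$, (2.1) and (2.9), we get for $j<T$
$$\sum_{z:\,(s+j,z)\in D_n}v_{s+j}(z)\,H^\lambda(a,(s+j,z))^2\le\Lambda(1+j)^{-d/2}.\tag{4.1}$$
Only points on lattice paths from $a$ to $b$ contribute to $V_r$, and these lie in $D_n$. By (2.6),
$$V_r\le\Lambda T^{-d}(|\lambda|+T^{-1/2})^2\sum_{j<T}(1+j)^{-d/2}\le\Lambda T^{-d}\psi(T)^2.$$
Lemma 5 gives the bound for $M_r$, and reflection gives the bound for $\hat M_r$. ∎

**Lemma 9 (a first rate).** If $\lambda=0$, then w.o.p. $\varepsilon(T)\le\Lambda T^{-1/16}$.

*Proof.* By (3.2), $(\mathrm U_T)$ holds and we may assume $T\ge12L$. The interval $[T/3,2T/3]$ contains at least $T/(CL)$ non-overlapping integer intervals of length $L$. By Lemma 7, some $j\in[T/3,2T/3]$ therefore satisfies
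$$\|\nabla\tilde h_j\|_2^2\le\Lambda T^{-d/2-1}.$$
This $j$ is random, but the estimates below hold simultaneously for all its possible values.

Put $r=s+j$ and choose an even $m\in[T^{1/4},T^{1/4}+2]$. For occupied $(r,z)\in D_n$, we estimate the local average
$$S(z)=M_r(a,(r+m,z))=\sum_uv_r(z+u)\,\tilde h_j(z+u)\,q_m(u)$$
in two ways.

First, split $V_r(a,(r+m,z))$ at time $s+T/6$. Use the energy bound in (3.2) before this time and the pointwise bound afterwards. With (2.6), this gives
$$V_r\le\Lambda T^{-d-1}\sum_{i\le T/6}(1+i)^{-d/2}+\Lambda T^{-d}\sum_{i>m}i^{-d/2-1}\le\Lambda T^{-d-1/8}.$$
Also $|q_{j+m}-q_j|\le CmT^{-(d+1)/2}$ by (2.4). Lemma 5 yields
$$S(z)=q_j(z-x)+O(\Lambda T^{-d/2-1/16}).$$

Second,
$$S(z)=\rho h_j(z)+h_j(z)\sum_u(v_r(z+u)-\rho)q_m(u)+F(z),$$
where
$$F(z)=\sum_uv_r(z+u)\big(\tilde h_j(z+u)-\tilde h_j(z)\big)q_m(u).$$
The middle term is $O(\Lambda T^{-d/2-1/16})$, by (2.2), (3.2) and $\|q_m\|_2\le Cm^{-1/4}$. Moreover,
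$$\|F\|_2\le\ell m\|\nabla\tilde h_j\|_2\le\Lambda T^{-d/4-1/4}.$$

Combining the two expressions for $S$ gives
$$\rho h_j(z)=q_j(z-x)-F(z)+O(\Lambda T^{-d/2-1/16}).$$
Multiply by $\hat p(z)=v_r(z)H((r,z),b)$ and sum over $(r,z)\in D_n$. We have $\|\hat p\|_1=1$ by (2.3), and $\|\hat p\|_2\le\Lambda T^{-d/4}$ by the reflected form of (3.2). Hence
$$\rho H(a,b)=\hat M_r(a,b)+O(\Lambda T^{-d/2-1/16}).$$
Now apply Lemma 8, noting that $\psi(T)\le T^{-1/4}$. ∎

**Lemma 10 (quadratic recursion).** There is $B=\ell^{A_1}\ge1$, with $A_1=A_1(d,\rho)$, such that w.o.p., whenever $T\ge2$ and $(\mathrm U_T)$ holds,
$$\varepsilon(T)\le B\,\varepsilon(\lfloor T/2\rfloor)\,\varepsilon(\lceil T/2\rceil)+B\,\psi(T).$$

*Proof.* Let $j=\lfloor T/2\rfloor$ and $r=s+j$, and sum over $c=(r,z)$. Expanding and using (2.3) gives
$$\sum_cW(a,c)v(c)W(c,b)=\rho^2H^\lambda(a,b)-\rho M_r-\rho\hat M_r+\sum_cf(c)v(c),\tag{4.2}$$
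where $f(c)=q^\lambda(c-a)q^\lambda(b-c)$.

We have $\sum_cf(c)=q^\lambda(b-a)$ and $\|f\|_2\le CT^{-3d/4}\le CT^{-d/2}\psi(T)$. By (2.2) and Lemma 8, the right side of (4.2) is
$$\rho W(a,b)+O(\Lambda T^{-d/2}\psi(T)).$$

Only occupied $c\in D_n$ contribute to the left side. The at most $\Lambda T^{d/2}$ points with $|z-x-j\mu|\le\ell\sqrt j$ contribute at most $\Lambda T^{-d/2}\varepsilon(j)\varepsilon(T-j)$ in total. The others contribute at most $\Lambda n^{-d-1}$, by (2.9) and $(\mathrm U_T)$. This last quantity is $O(\Lambda T^{-d/2}\psi(T))$. ∎

**Proposition 11.** There is $T_0=\ell^{A_2}$, with $A_2=A_2(d,\rho)$, such that for each $\lambda$ the following holds w.o.p. For all $1\le T\le4n$ with $|\lambda|T^{1-\kappa}\le1/T_0$, property $(\mathrm U_T)$ holds and $\varepsilon(T)\le\Lambda\psi(T)$.

*Proof.* Let $\Lambda_*$ be the factor in Lemma 9. Choose the integer $A_2$ so large that
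$$T_0^{1/4}\ge16B^2,\qquad8\Lambda_*T_0^{-1/16}\le\frac1{16B}.$$
We may assume $|\lambda|\le1/T_0$. Over time differences up to $2T_0$, tilting then multiplies the kernels by at most $\exp(2)<8$. So (3.2) gives $(\mathrm U_{2T_0+1})$, and Lemma 9 gives
$$\varepsilon(T)\le8\Lambda_*T^{-1/16}\qquad(T\le2T_0).\tag{4.3}$$
This proves the proposition for $T\le2T_0$, since there $\psi(T)\ge(2T_0)^{-1/2}$.

For admissible $T\ge T_0$, put
$$\delta(T)=\frac1{8B}\Big(\frac{T_0}T\Big)^{\kappa-1/2}+2B|\lambda|T^{1-\kappa}.$$
Our choices ensure that
$$\delta(T)\le\frac1{4B},\qquad B\psi(T)\le\frac{\delta(T)}2,\qquad\delta(j)\le2\delta(T)\ \text{ for }\max(T_0,T/3)\le j\le T.$$

We show by induction that $\varepsilon(T)\le\delta(T)$. For $T_0\le T\le2T_0$ this follows from (4.3), because $\delta(T)\ge1/(16B)$.

Let $T>2T_0$. The induction hypothesis gives $\varepsilon(j)\le1$ for $T_0\le j<T$. With (2.4) and $(\mathrm U_{2T_0+1})$, this implies $(\mathrm U_T)$. Lemma 10 now yields
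$$\varepsilon(T)\le B\cdot\frac1{4B}\cdot2\delta(T)+\frac{\delta(T)}2=\delta(T).$$
Finally, $\delta(T)\le(T_0+2B)\psi(T)$. ∎

*Proof of Theorem 1.* The derivative of $\lambda\mapsto\mu$ at $0$ is $I/d$. So for each $T$ and $u=y-x$ in the stated range, there is $\lambda$ with $\mu=u/T$ and $|\lambda|\le C|u|/T$. There are polynomially many such tilts, so Proposition 11 holds for all of them at once.

For $A$ large, the hypothesis of the proposition is satisfied, and $T$ is large enough for (2.5). Therefore
$$\left|\frac{\rho H(a,b)}{q_T(u)}-1\right|=\frac{|W(a,b)|}{q_T^\lambda(T\mu)}\le\Lambda\psi(T)\le\Lambda\,\frac{\sqrt T+|u|}{T^\kappa}.\qquad∎$$

## 5. Consequences and optimality

*Proof of Corollary 2.* Take $\lambda=0$. Let $f$ be deterministic with $|f|\le1$, and let $a=(s,x)$ satisfy $|x|_1\le s<s+T\le n$. We claim that w.o.p., if $a$ is occupied,
$$\Big|E_a^\omega f(X_{s+T}-x)-\sum_uq_T(u)f(u)\Big|\le\Lambda T^{-1/4}.\tag{5.1}$$
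By (2.9), we may restrict both sums to $|u|\le\ell\sqrt T$. There, write $p=vq/\rho+vW/\rho$. Apply (2.2) to the first part and Proposition 11 to the second. This proves (5.1).

(a) For $K\in\mathbb N$, apply (5.1) with $Kn$ in place of $n$. Use the functions $\exp(i\theta\cdot u/\sqrt n)$ and $\mathbf 1_{\{|u|>\eta\sqrt n\}}$, with $\theta$ and $\eta>0$ rational. By Borel–Cantelli, almost surely, for each $K,\theta,\eta$, these bounds hold for all large $n$ and all $a,T$.

The indicator functions give, uniformly in $a$ and $T\le\delta n$,
$$P_a^\omega(|X_{s+T}-x|>\eta\sqrt n)\le\delta/\eta^2+o(1).$$
Here the left side vanishes if $T\le\eta\sqrt n$, and otherwise the error in (5.1) is $o(1)$. By the strong Markov property, increments over vanishing rescaled time intervals after bounded stopping times tend to zero in probability. This is Aldous's criterion [Al], so the rescaled walks are tight.

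The exponential functions and the Markov property show that every limit has independent increments with the required Gaussian laws.

(b) Apply (5.1) with $a=o$ and $T=n$ to indicators of half-lines. Then use the Berry–Esseen theorem for $q_n$.

(c) Take $a=o$ in the definitions of $h_j$ and $\mathcal E_j$. Then
$$\bar X_{j+1}-\bar X_j=\sum_{z,e}h_j(z)J_j(z,e)\,e.$$
These are martingale differences with conditional covariance $\mathcal E_jI/d$ and conditional fourth moment at most $C\mathcal E_j^2$.

Use Proposition 11, and then (5.1) with $f=q_n/\max q_n$. W.o.p.,
$$\mathcal E_n=\sum_zp_n(z)h_n(z)=\rho^{-1}q_{2n}(0)+O(\Lambda n^{-d/2-1/4}).$$
Since $\mathcal E_n\le1$, it follows that $\rho\,\mathcal E_n/q_{2n}(0)\to1$ in $L^2(\tilde{\mathbb P})$.

Now $\sum_{j<n}q_{2j}(0)$ is asymptotic to $2\sqrt{n/\pi}$ for $d=1$ and to $\pi^{-1}\log n$ for $d=2$. In both cases $\sum_{j<n}q_{2j}(0)^2$ is negligible compared with the square of this sum. The martingale central limit theorem under Lyapunov's condition [HH, Ch. 3] gives the stated limits, and orthogonality of increments gives the second moments. For $d\ge3$ the sum is bounded, so the martingale is bounded in $L^2$. ∎

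*Proof of Theorem 3.* At occupied sites with $q_n(x)>0$, write $R(x)=\rho H(o,(n,x))/q_n(x)$. Events whose $\mathbb P$-probability tends to zero also have $\tilde{\mathbb P}$-probability tending to zero.

Let $d=1$. When $o$ is occupied, conservation of mass gives
$$\sum_x\rho^{-1}v_n(x)q_n(x)\,(R(x)-1)=1-\sum_x\rho^{-1}v_n(x)q_n(x).$$
Under $\mathbb P$, the right side times $n^{1/4}$ converges to $N(0,1/(\rho\sqrt\pi))$, by Lyapunov's theorem. On the left, the total weight $\sum\rho^{-1}v_nq_n$ tends to $1$ in probability. The terms with $|x|>\sqrt n\log n$ contribute $o(1/n)$ in probability, by (2.8) and Hoeffding's inequality. The claim follows.

Let $d\ge2$. Consider the sites $z=ke_1$ with $\sqrt n\le k\le2\sqrt n$ and $k\equiv n-1\pmod4$. Call $z$ a *fork* if $(n,z+e_1)$ and $(n,z-e_1)$ are both occupied, and only by particles coming from $z$. The counts $J_{n-1}$ on $\mathbb L_{n-1}$ are independent Poisson$(\rho/2d)$ variables. So these sites are forks independently, with a fixed positive probability, and a fork exists with probability tending to one.

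At a fork, the masses per particle at $z\pm e_1$ are equal. The classical local limit theorem, with relative error $O(1/n)$ in this range [LL, Ch. 2], gives
$$R(z-e_1)=R(z+e_1)\frac{q_n(z+e_1)}{q_n(z-e_1)}=R(z+e_1)\exp(-2dk/n)\,(1+O(1/n)).$$
Hence one of the two values $R(z\pm e_1)$ differs from $1$ by at least $n^{-1/2}/C$. ∎

## 6. Proof of Theorem 4

We work under $\tilde{\mathbb P}$. Its density is $\mathcal F_0$-measurable, so the conditional laws of future steps are unchanged. Constants may now depend on $\beta$.

By symmetry, take $x_n\ge0$. Along any subsequence with $x_n\le n^{0.7}$, the result follows from Theorem 1 and $v_n(x_n)\Rightarrow\Pi$. So assume $x_n\ge n^{0.7}$, and put
$$\mu=\tanh\lambda=x_n/n,\qquad m=\lfloor n^{3/4}\rfloor,\qquad b_n=(n,x_n),\qquad h=H^\lambda(o,\cdot).$$
Then $\mu\le Cn^{-1/4}$ and $\mu^2m\ge n^{0.1}$. By (2.5), $q^\lambda(b_n)\ge n^{-1/2}/C$.

The binomial formula gives $k_j(u,\pm1)=\pm G(j,u)$, where
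$$G(j,u)=\frac uj\,q_j^\lambda(u).$$
Let $\eta(r,z)=J_r(z,1)-J_r(z,-1)$. Given $\mathcal F_r$, these variables are independent and centered, with variances $v_r(z)$.

For $b=(t,y)$ with $t\ge m$, define $U(b)=M_{t-m}(o,b)$, which is $\mathcal F_{t-m}$-measurable. By (2.7),
$$U(b)=q^\lambda(b)+\sum_{c=(r,z):\ 0\le r<t-m}G(b-c)\,h(c)\,\eta(c).\tag{6.1}$$
We will use Theorem 1 to replace $h$ by $U/\rho$. The delay $m$ then decouples $U$ from the local particle density.

**Step 1: replacement.** Let $\mathcal C=\{(r,z)\in\mathbb L:|z|\le r\le n\}$. We claim that w.o.p., for every occupied $b=(t,y)\in\mathcal C$ with $t\ge m$,
$$|\rho h(b)-U(b)|\le n^{-1/20}U(b)+n^{-10}.\tag{6.2}$$
By (2.3),
$$\rho h(b)-U(b)=\sum_zp^\lambda(o,(t-m,z))\,W((t-m,z),b).$$
For occupied $(t-m,z)\in\mathcal C$ with $|y-z|\le2\mu m$, Theorem 1 gives $|W|\le\Lambda n^{-1/16}q_m^\lambda(y-z)$. For the remaining terms, use $H^\lambda\le p^\lambda$, (2.8) and Hoeffding's inequality. The expected sum of their absolute values is at most $C\exp(-\mu^2m/2)$. Markov's inequality proves (6.2).

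For $c=(r,z)\in\mathcal C$ with $r\ge m$, put
$$\bar v(c)=\tilde{\mathbb E}[v(c)\mid\mathcal F_{r-m}]=\sum_uv_{r-m}(z-u)\,q_m(u).$$
By (2.2), w.o.p. $|\bar v(c)-\rho|\le\Lambda m^{-1/4}$.

Define $\mathcal F_r$-measurable variables $\alpha(c)$ and $\zeta(c)$ on $\mathcal C$ as follows.

- Suppose $r\ge m$, $c$ is occupied, $\bar v(c)\le2\rho$, and (6.2) holds at $c$. Choose them so that $\rho h=\alpha U+\zeta$ at $c$, with $|\alpha-1|\le n^{-1/20}$ and $|\zeta|\le n^{-10}$.
- Suppose $r<m$, and (4.1) holds with $a=o$ and $j=r$. Set $\alpha(c)=0$ and $\zeta(c)=\rho h(c)$.
- In all other cases, set $\alpha(c)=\zeta(c)=0$.

Proposition 11 gives $(\mathrm U_m)$ w.o.p., and hence (4.1) for all $j<m$. Also $\eta$ vanishes at vacant points. Therefore, w.o.p.,
$$\rho h\eta=(\alpha U+\zeta)\eta\quad\text{throughout }\mathcal C.$$

Put $\xi=\alpha\eta/\sqrt\rho$. Iterating (6.1) gives, w.o.p., the finite expansion
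$$\frac{U(b_n)}{q^\lambda(b_n)}=1+\sum_{k\ge1}(I_k+I_k'),\qquad I_k=\sum_{c_1,\dots,c_k}f_k(c_1,\dots,c_k)\prod_{i=1}^k\xi(c_i).\tag{6.3}$$
The sum is over $c_i=(r_i,z_i)\in\mathcal C$ with $r_{i+1}-r_i>m$ for $1\le i\le k$, where $c_{k+1}=b_n$. The kernel is
$$f_k=\rho^{-k/2}\,\mathbf 1_{\{r_1\ge m\}}\,\frac{q^\lambda(c_1)}{q^\lambda(b_n)}\prod_{i=1}^kG(c_{i+1}-c_i),$$
and is zero on all other tuples. The term $I_k'$ is obtained from $I_k$ by replacing $\mathbf 1_{\{r_1\ge m\}}q^\lambda(c_1)\xi(c_1)$ with $\zeta(c_1)\eta(c_1)/\sqrt\rho$.

**Step 2: second moments.** Suppose $F(r,z)$ is $\mathcal F_{r-m}$-measurable for each $r\ge m$. Since $\alpha^2\le4\cdot\mathbf 1_{\{\bar v\le2\rho\}}$,
$$\tilde{\mathbb E}\Big(\sum_cF(c)\xi(c)\Big)^2=\rho^{-1}\sum_c\tilde{\mathbb E}\big[F(c)^2\alpha(c)^2v(c)\big]\le8\sum_c\tilde{\mathbb E}F(c)^2.\tag{6.4}$$
Apply this repeatedly, starting from the last time. For any deterministic kernel $f$ supported on tuples with successive time gaps greater than $m$, we get
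$$\tilde{\mathbb E}\Big(\sum f(c_1,\dots,c_k)\prod_i\xi(c_i)\Big)^2\le8^k\|f\|_2^2.\tag{6.5}$$

Let $\Theta_j(u)=j^{-1}\exp(-(u-j\mu)^2/(Cj))$, with $C$ large. The Gaussian upper bound for binomial probabilities gives
$$q_j^\lambda(u)^2\le C\Theta_j(u),\qquad G(j,u)^2\le C\mu^2\Theta_j(u)\qquad(j\ge m).\tag{6.6}$$
The second bound uses $|u/j|\le\mu(1+|u-j\mu|/\sqrt j)$, which holds because $j^{-1/2}\le\mu$.

We have $\|\Theta_j\|_1\le Cj^{-1/2}$ and $\|\Theta_j\|_\infty\le j^{-1}$. In a convolution, use the supremum norm for the largest time gap and the $\ell^1$ norm for the others. Comparison with the Dirichlet integral gives
$$\sum_{\substack{j_1+\dots+j_k=N\\ j_i\ge1}}\|\Theta_{j_1}*\dots*\Theta_{j_k}\|_\infty\le C^k\sqrt{\frac kN}\sum\prod_ij_i^{-1/2}\le\frac{C^kN^{(k-3)/2}}{\Gamma(k/2)}.$$
Since $\mu^2\sqrt n\le C$, (6.5) and (6.6) yield
$$\tilde{\mathbb E}I_k^2\le\frac{C^k}{\Gamma((k+1)/2)}.\tag{6.7}$$
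Similarly, applying (6.4) at $c_k,\dots,c_2$ gives
$$\tilde{\mathbb E}(I_k')^2\le\frac{C^kn}{\Gamma(k/2)}\sum_{c=(r,z)\in\mathcal C,\ r<n}\frac{\tilde{\mathbb E}[\zeta(c)^2v(c)]}{(n-r)^{3/2}}\le\frac{C^k}{\Gamma(k/2)}\,\Lambda\sqrt{\frac mn}.$$
The last step uses (4.1) for $r<m$ and $|\zeta|\le n^{-10}$ for $r\ge m$. Hence $\sum_kI_k'\to0$ in $L^2$.

**Step 3: convergence of the expansion.** Rescale $(r,z)$ to $(r/n,(z-\mu r)/\sqrt n)$. Each lattice point then occupies a rectangular cell of area $\tau=2n^{-3/2}$. For a rectangle $\mathcal R$ with compact closure in $(0,1)\times\mathbb R$, put
$$\Xi_n(\mathcal R)=\sqrt\tau\sum_{c\in\mathcal R}\xi(c),$$
where $c$ is identified with its rescaled image.

This is a sum of martingale differences indexed by time. The total conditional covariance of $\Xi_n(\mathcal R)$ and $\Xi_n(\mathcal R')$ is
$$\tau\rho^{-1}\sum_{c\in\mathcal R\cap\mathcal R'}\alpha(c)^2v(c).$$
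By Step 1 and (2.2), this converges in probability to the area of $\mathcal R\cap\mathcal R'$. Each of the at most $n$ differences has fourth moment $O(n^{-2})$. By the martingale central limit theorem, the $\Xi_n(\mathcal R)$ converge jointly to the white noise variables $\mathcal W(\mathcal R)$.

Regard $\tau^{-k/2}f_k$ as a function that is constant on products of cells. If $j/n\to t>0$ and $(u-j\mu)/\sqrt n\to y$, then
$$q_j^\lambda(u)\sim2n^{-1/2}g_t(y),\qquad u/j\sim\mu.$$
Moreover,
$$\rho^{-1/2}\,\tau^{-1/2}\cdot2\mu n^{-1/2}\longrightarrow\beta\sqrt{2/\rho}=\sigma.$$
So $\tau^{-k/2}f_k$ converges almost everywhere to the $k$-th kernel in (1.1), including the factor $\sigma^k$. By (6.6), it is dominated by the square-integrable function $C^k\prod_{i=0}^kg_{C(t_{i+1}-t_i)}(y_{i+1}-y_i)$. The convergence therefore holds in $L^2$.

Approximate the limiting kernel in $L^2$ by a finite linear combination of indicators of sets $\mathcal R_1\times\dots\times\mathcal R_k$, where the time intervals of the $\mathcal R_i$ are increasing and separated. For large $n$ the separations exceed $m/n$. The corresponding discrete sum is a linear combination of products $\prod_i\Xi_n(\mathcal R_i)$, so it converges to the corresponding iterated integral.

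The approximation errors are controlled by (6.5) and the Itô isometry. Hence any finite collection of the $I_k$ converges jointly to the corresponding terms of (1.1). The tail of the series is uniformly small by (6.7). From (6.3) we conclude that
$$U(b_n)/q^\lambda(b_n)\Rightarrow\mathcal Z_\sigma.$$

**Step 4: the final site.** Given $\mathcal F_{n-m}$, the count $v(b_n)$ is a sum of independent Bernoulli variables. Their parameters are at most $Cm^{-1/2}$, and they sum to $\bar v(b_n)$, which tends to $\rho$ in probability. The conditional law of $v(b_n)$ therefore converges to Poisson$(\rho)$ in total variation, in probability.

Since $U(b_n)$ is $\mathcal F_{n-m}$-measurable,
$$\big(v(b_n),\ U(b_n)/q^\lambda(b_n)\big)\Rightarrow(\Pi,\mathcal Z_\sigma),$$
with independent coordinates. Finally, $p_n(x_n)/q_n(x_n)=v(b_n)h(b_n)/q^\lambda(b_n)$, and (6.2) completes the proof. ∎
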